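\documentclass[prl,twocolumn,aps,a4paper]{revtex4}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\p{\partial}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}

\newtheorem*{Def}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}

\begin{document}

\title{Which Gauges Admit a Strongly Hyperbolic Formulation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gauge condition can be part of a strongly hyperbolic formulation only
if its pure gauge subsystem is strongly hyperbolic. Hilditch and Richter
named the converse property the standard gauge freedom and took it as a
hypothesis. We determine when it holds. For a class of second order
gauge theories and arbitrary first order evolution gauges, a strongly
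hyperbolic formulation exists if and only if the pure gauge and physical
subsystems are strongly hyperbolic and do not resonate. One explicit
constraint addition then serves for every such gauge. This proves the
standard gauge freedom for the Hilditch--Richter model, but also shows
that general relativity loses it when all gauges are allowed. For
example, a modified harmonic gauge admits a strongly hyperbolic metric
formulation exactly when its null cone coincides with the light cone or
is disjoint from it. Finally we show that evolving the curvature removes
the obstruction. In every such gauge the vacuum Einstein equations have a
formulation whose principal symbol is a direct sum of wave operators and
copies of the pure gauge symbol.
\end{abstract}

\maketitle

\noindent{\bf{\em I.} Introduction.}
To evolve a gauge theory one chooses a gauge and then decides how the
equations are to behave when the constraints are violated. Friedrich and
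Rendall~\cite{FriRen00} asked for a complete description of the gauges
for which this can lead to a hyperbolic reduction of the Einstein
equations. Infinitesimal gauge transformations that preserve the gauge
condition obey a closed system, the pure gauge subsystem, and its
well-posedness is necessary~\cite{KhoNov02,GunGar06}. Hilditch and
Richter~\cite{HilRic13} proposed that it is also sufficient. They
identified gauge, constraint and physical blocks in the principal symbol
of a model theory and checked sufficiency for a five parameter family of
gauges in general relativity (GR). Their general theorem, however,
assumes sufficiency, under the name of the standard gauge freedom.

Later work has supplied sufficient conditions for particular gauges.
Kov\'acs and Reall~\cite{KovRea20} placed the three kinds of modes on
three disjoint cones and so obtained strong hyperbolicity of weakly
coupled Lovelock and Horndeski theories in modified harmonic gauge.
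Yao~\cite{Yao26}, completing the analysis of~\cite{AreCloFig22}, did the
same for puncture gauges, again with separated cones. For first order
systems without gauge freedom there are general constructions of
hyperbolic reductions and extensions, but they are
pseudodifferential~\cite{AbaReu18,AbaReuHil24}. The difficulty caused by
touching cones was noted for the Maxwell equations
in~\cite{AbaReuHil24}, and that theory is analyzed with a general gauge
fixing in~\cite{AbaHil26}.

Here we give a condition that is both necessary and sufficient. It
assumes neither isotropy nor separation of the gauge and physical cones,
and the resulting formulations are differential. We take the three-block
picture from~\cite{HilRic13}, the auxiliary constraints
from~\cite{BonLedPal03}, and the idea of moving the constraint cone out
of the way from~\cite{KovRea20}. Section~II describes the theories.
Section~III proves the criterion and deduces the standard gauge freedom
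for the model of~\cite{HilRic13}. Section~IV treats GR, in both metric
and curvature variables, including the nonlinear initial value problem.

\medskip
\noindent{\bf{\em II.} A class of theories with gauge freedom.}
We begin with principal parts and frozen coefficients. Let
$\p_0=\p_t-\beta^i\p_i$, and denote symbols by $T(\xi)$, with
$\xi=(\omega,s)$ and $s$ a unit spatial covector. We write
$T=\sum_jT_j\omega^j$. On a Fourier mode with wave vector $s$ the
operator acts, up to a power of $i$, as $T(D,s)$ with $D=-i\p_0$. Other
wave vectors follow by scaling. We work in the frame moving with the
shift, so that a mode is a function of $t$ and $D=-i\,d/dt$.

If $T$ is of second order and $T_2$ is invertible, the solutions of
$Tu=0$ form a space $\Sol(T)$ with norm $|u(0)|+|Du(0)|$. As $s$ varies
this is a smooth vector bundle, and $D$ acts on it as the principal
symbol of the usual first order reduction. The coefficients may depend on
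a background ranging over a compact set. Smoothness and uniformity then
refer also to the background. The letter $c$ denotes uniform constants.

\paragraph*{Strong hyperbolicity:} A bundle with an operator $D$ is
{\it strongly hyperbolic} if it has an inner product, uniformly
equivalent to its norm, in which $D$ is Hermitian. For constant
coefficients this is equivalent to well-posedness~\cite{GusKreOli95}. It
is {\it smoothly} strongly hyperbolic if the inner product can be chosen
smooth, as is required in the usual theory of nonlinear problems.

\paragraph*{Field equations:} The fields $u=(g_q,g_p,q)$ have $n$
components, of which $r$ are the gauge fields $(g_q,g_p)$. They satisfy a
second order system $Eu=0$. Gauge transformations are $u\to u+K\chi$,
where $\chi=(\theta,\psi)$ has $r$ components and
\begin{align}
K(\xi)=\begin{pmatrix}\omega&0\\-A^\dagger&\omega\\0&-W^\dagger
\end{pmatrix},\qquad
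\begin{aligned}A&=A^is_i\,,\\ W&=W^is_i\,.\end{aligned}
\label{eqn:K}
\end{align}
We make three assumptions.
\begin{enumerate}
\item[(i)] $E(\xi)$ is Hermitian for real $\xi$, and $EK=0$. Hence
$K^\dagger E=0$ and $E_2=\operatorname{diag}(0,0,M)$.
\item[(ii)] For every $s$, the matrices $A$ and $W$ each have independent
rows.
\item[(iii)] The kinetic matrix $M$ is invertible.
\end{enumerate}
The pair $(g_q,\theta)$ may be absent, as in Yang--Mills theory. By (ii),
$K\chi=0$ forces first $\psi=0$ and then $\theta=0$. This holds both for
the differential operator and for its symbol, and by compactness
$|\chi|\le c|K(\xi)\chi|$ for real $\xi$.

The identity $K^\dagger E=0$ gives $K_1^\dagger E_1=-K_0^\dagger E_2$ and
$K_1^\dagger E_0=-K_0^\dagger E_1$. It follows that the first $r$ field
equations are the constraints
\begin{align}
\cH=AWMq\,,\qquad \cM=WM\,Dq+(E_0u)_{g_p}\,.\label{eqn:constraints}
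\end{align}

\paragraph*{Gauge conditions:} A {\it gauge} is any first order system
$Gu=0$ of $r$ equations that can be solved for $\p_0(g_q,g_p)$.
Equivalently, the pure gauge symbol
\begin{align}
N=GK\nonumber
\end{align}
has $N_2$ invertible. We denote by $\cS$ the space of solutions of
$Eu=0$ and $Gu=0$, with norm $|u(0)|+|Du(0)|$. The physical space $\cP$
consists of all solutions of $Eu=0$ modulo gauge transformations.

\paragraph*{Free evolution:} An {\it extension} is a first order operator
$L$ such that $Q=K^\dagger L$ has $Q_2$ invertible. It defines the free
evolution system
\begin{align}
Eu+Lz=0\,,\qquad Gu=z\,,\label{eqn:free}
\end{align}
for $u$ and the new constraints $z=(\Theta,Z)$. Eliminating $z$ gives
$(E+LG)u=0$. Our main example is
\begin{align}
L(\xi)=\begin{pmatrix}\omega&A\\a^2A^\dagger&\omega\\0&b^2W^\dagger
\end{pmatrix},\label{eqn:L}
\end{align}
with constants $a,b>0$. Its constraint symbol is
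\begin{align}
Q(\xi)=\begin{pmatrix}\omega^2-a^2AA^\dagger&0\\
a^2\omega A^\dagger&\omega^2-b^2WW^\dagger\end{pmatrix}.\label{eqn:Q}
\end{align}
So that negative results do not depend on the ansatz~\eqref{eqn:free}, we
use a much wider notion of formulation.

\begin{Def}
A formulation in the gauge $G$ is any first order evolution system,
possibly pseudodifferential and with any number of variables, in which
$\cS$ is embedded by a linear map that commutes with $D$ and preserves
the norm up to uniform factors. In statements about smooth strong
hyperbolicity the embedding is to be smooth.
\end{Def}

This asks only that the system carry the true solutions, in variables
equivalent on them to $u$ and its first derivatives. It covers the
harmonic, ADM, BSSN and Z4 systems with arbitrary constraint additions,
and all the formulations of~\cite{HilRic13}.

\medskip
\noindent{\bf{\em III.} The criterion and the standard gauge freedom.}
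We first obtain the block structure, without choosing adapted variables.

\begin{lem}\label{lem:blocks}
For every gauge and every extension, $(E+LG)_2$ is invertible, and there
are exact sequences of smooth bundles
\begin{align}
0\to\cS\to\Sol(E+LG)\xrightarrow{\ G\ }\Sol(Q)\to0\,,\label{eqn:seq1}\\
0\to\Sol(N)\xrightarrow{\ K\ }\cS\to\cP\to0\,,\label{eqn:seq2}
\end{align}
whose maps commute with $D$. The ranks of $\cS$ and $\cP$ are $2n-2r$ and
$2n-4r$.
\end{lem}
\begin{proof}
Suppose $(E_2+L_1G_1)u=0$. Applying $K_1^\dagger$ gives $Q_2G_1u=0$, so
$G_1u=0$ and $E_2u=0$. By (iii) $q=0$, and then $G_1u=0$ gives $u=0$.

If $u\in\Sol(E+LG)$ and $z=Gu$, then $Qz=-K^\dagger Eu=0$. The kernel of
$u\mapsto z$ is $\cS$. The first $r$ rows of $Eu+Lz=0$ read
\begin{align}
(\cH,\cM)+Q_2Dz+K_1^\dagger L_0z=0\,,\label{eqn:normal}
\end{align}
so prescribing $(z,Dz)$ at $t=0$ amounts to prescribing $(\cH,\cM,z)$.
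By~\eqref{eqn:constraints}, (ii) and (iii), any values can be attained by
choosing first $q$, then $Dq$, and then $D(g_q,g_p)$. This
proves~\eqref{eqn:seq1}, and shows that $\cS$ is a smooth bundle.

The operator $K$ is injective, and $K\chi\in\cS$ exactly when $N\chi=0$.
Any solution $u$ of $Eu=0$ is brought into the gauge by solving the
ordinary differential equation $N\chi=-Gu$. This
proves~\eqref{eqn:seq2}. We give $\cP$ the quotient norm. A change of
gauge induces a smooth isomorphism of the quotients, so $\cP$ does not
depend on $G$.
\end{proof}

The next lemma is elementary linear algebra.

\begin{lem}\label{lem:split}
Let $D$ act smoothly on a bundle $\mathcal V$ with a smooth invariant
subbundle $\mathcal U$. Then $\mathcal V$ is strongly hyperbolic if and
only if $\mathcal U$ and $\mathcal V/\mathcal U$ are, and the projection
has a uniformly bounded right inverse
$\sigma:\mathcal V/\mathcal U\to\mathcal V$ that commutes with $D$. The
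same holds for smooth strong hyperbolicity, with $\sigma$ smooth. A smooth
$\sigma$ exists whenever $\mathcal U$ and $\mathcal V/\mathcal U$ have no
common eigenvalue at any point.
\end{lem}
\begin{proof}
If $D$ is Hermitian, the orthogonal complement of $\mathcal U$ is
invariant. Let $\sigma$ select the representative in this complement. It
is the one of least norm, so $\sigma$ is bounded, and it is smooth if the
inner product is. Restriction to $\mathcal U$ and pull-back by $\sigma$
give the two inner products. Conversely, take the orthogonal sum of the
two inner products on $\mathcal U\oplus\ran\sigma$.

For the last claim let $\sigma_0$ be any smooth right inverse. We need
$\tau:\mathcal V/\mathcal U\to\mathcal U$ with
$D\tau-\tau D=\sigma_0D-D\sigma_0$. When the spectra are disjoint this
Sylvester equation has a unique solution, which is therefore smooth. Take
$\sigma=\sigma_0+\tau$.
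\end{proof}

\begin{lem}\label{lem:fast}
Given $\Lambda>0$, if $a$ and $b/a$ in~\eqref{eqn:L} are large enough,
then $\Sol(Q)$ is smoothly strongly hyperbolic and all its eigenvalues
exceed $\Lambda$ in modulus.
\end{lem}
\begin{proof}
By (ii), $AA^\dagger$ and $WW^\dagger$ are uniformly positive. The
diagonal blocks of~\eqref{eqn:Q} are thus wave equations, with the smooth
positive energies $|D\Theta|^2+a^2|A^\dagger\Theta|^2$ and
$|DZ|^2+b^2|W^\dagger Z|^2$. For large $a$ all speeds of the first exceed
$\Lambda$. For large $b/a$ all speeds of the second exceed those of the
first. Apply Lemma~\ref{lem:split} to the invariant subbundle $\Theta=0$.
\end{proof}

The constraints can therefore always be separated from the other modes.
The coupling of physical to pure gauge modes is different, since it takes
place inside $\cS$, where constraint addition has no effect.

\begin{Def}
A gauge is non-resonant if there is a constant $c$ such that, for all
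real $\xi=(\omega,s)$ and all $h\in\ker E(\xi)$, there is a $\chi$ with
\begin{align}
N(\xi)\chi=G(\xi)h\,,\qquad|\chi|\le c|h|\,.\label{eqn:NR}
\end{align}
\end{Def}

In words, every plane wave can be brought into the gauge by a plane wave
transformation of comparable amplitude.

\begin{Thm}\label{thm:main}
For a theory satisfying (i)--(iii) and any gauge, the following are
equivalent.
\begin{enumerate}
\item[(a)] Some formulation is strongly hyperbolic.
\item[(b)] $\cS$ is strongly hyperbolic.
\item[(c)] $\Sol(N)$ and $\cP$ are strongly hyperbolic and the gauge is
non-resonant.
\item[(d)] The system~\eqref{eqn:free} is strongly hyperbolic for every
extension such that $\Sol(Q)$ is smoothly strongly hyperbolic and shares
no eigenvalue with $\cS$. This includes~\eqref{eqn:L} with $a$ and $b/a$
large.
\end{enumerate}
Statements (a), (b) and (d) remain equivalent for smooth strong
hyperbolicity.
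\end{Thm}
\begin{proof}
Restricting the inner product shows that (a) implies (b).
Lemma~\ref{lem:split} applied to~\eqref{eqn:seq1} shows that (b) implies
(d). The eigenvalues of $\cS$ are bounded and independent of $L$, so
Lemma~\ref{lem:fast} supplies the extension~\eqref{eqn:L}, and (d)
implies (a). All three steps preserve smoothness.

To compare (b) with (c) we describe the eigenvectors of $\cP$. For real
$\omega$ and $h\in\ker E(\xi)$, let $[h]\in\cP$ be the class of
$he^{i\omega t}$. Every eigenvector with eigenvalue $\omega$ has this
form. Indeed, if $(D-\omega)u=K\chi$, solve $(D-\omega)\chi'=\chi$. Then
$u-K\chi'$ is a plane wave. Moreover $[h]=0$ exactly when
$h\in\ran K(\xi)$, because $he^{i\omega t}=K\chi$ implies
$(D-\omega)\chi=0$ by injectivity of $K$.

If $[h]\ne0$ then $\omega$ is an eigenvalue of $\cP$ and so is bounded.
Solving $N\chi=-G\,he^{i\omega t}$ with zero data then shows that
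$\|[h]\|\le c|h|$. In the other direction, consider the pairs $(\xi,h)$
with $E(\xi)h=0$, $K^\dagger(\xi)h=0$ and $|h|=1$. They form a compact
set on which $\|[h]\|$ is continuous and positive. Hence each class $[h]$
has a representative with $|h|\le c\|[h]\|$.

Assume (b). By Lemma~\ref{lem:split} and~\eqref{eqn:seq2}, $\Sol(N)$ and
$\cP$ are strongly hyperbolic, and there is a bounded $\sigma:\cP\to\cS$
commuting with $D$. Thus $\sigma[h]=h'e^{i\omega t}$, with $G(\xi)h'=0$,
$|h'|\le c|h|$ and $h-h'=K(\xi)\chi$ for some $\chi$. This $\chi$
satisfies~\eqref{eqn:NR}.

Assume (c). For each $s$ take an orthonormal basis of eigenvectors
$[h_j]$ of $\cP$, with eigenvalues $\omega_j$ and $|h_j|\le c$. With
$\chi_j$ from~\eqref{eqn:NR}, set
\begin{align}
\sigma[h_j]=\big(h_j-K(\omega_j,s)\chi_j\big)e^{i\omega_jt}\in\cS\,.
\label{eqn:sigma}
\end{align}
This right inverse is bounded and commutes with $D$, so
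Lemma~\ref{lem:split} gives (b).
\end{proof}

\paragraph*{Theories with definite energy:} For two solutions of $Eu=0$,
Hermiticity of $E$ shows that
\begin{align}
\mathcal E(u,u')=(Du)^\dagger E_2Du'-u^\dagger E_0u'\nonumber
\end{align}
is independent of time. It vanishes when $u'=K\chi$, since $\chi$ can be
cut off to zero at another time. Thus $\mathcal E$ descends to a smooth
form on $\cP$ in which $D$ is Hermitian. Lemma~\ref{lem:split} and
Theorem~\ref{thm:main} now give the following.

\begin{Cor}
Let $\mathcal E$ be definite on $\cP$. Every gauge for which $\Sol(N)$ is
smoothly strongly hyperbolic and shares no eigenvalue with $\cP$ has a
smoothly strongly hyperbolic formulation.
\end{Cor}

\paragraph*{The Hilditch--Richter model:} The Hamiltonian theory
of~\cite{HilRic13} is specified by Hermitian matrices $M$ and
$V=V^{ij}s_is_j$, and by constraints $\cH=C_{\cH}Vq$ and $\cM=Wp$. Here
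$W$ has independent rows and $X=C_{\cH}VC_{\cH}^\dagger$ is invertible.
Gauge invariance means that
\begin{align}
WV=0\,,\qquad C_{\cH}V=AWM\,,\label{eqn:HR}
\end{align}
where $A$ and $WM$ are called $(A_{\cH\cM})^s$ and $C_{\cM}{}^s$
in~\cite{HilRic13}. Eliminating $p=M(Dq+W^\dagger g_p)$ gives
\begin{align}
E=\begin{pmatrix}0&0&C_{\cH}V\\0&Y&\omega WM\\
VC_{\cH}^\dagger&\omega MW^\dagger&\omega^2M-V\end{pmatrix},\nonumber
\end{align}
with $Y=WMW^\dagger$. Assumptions (i)--(iii) follow from~\eqref{eqn:HR}
and the invertibility of $M$ and $X=AWMC_{\cH}^\dagger$. The gauges
of~\cite{HilRic13} are restricted so that $q$ and $p$ enter only through
\begin{align}
C_{\cH}p\,,\qquad WMq\,,\qquad C_{\cH}Mq\,.\label{eqn:restricted}
\end{align}
That paper also takes $Y$ to be invertible. Since~\eqref{eqn:HR} gives
$AY=0$, this is possible only in the absence of Hamiltonian constraints.
We assume instead that the kernel is as small as it can be,
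\begin{align}
\ker Y=\ran A^\dagger\,.\label{eqn:Y}
\end{align}
This holds in GR, where $A^\dagger\theta\propto s\,\theta$ and
$\psi^\dagger Y\psi\propto|\psi|^2-|s\cdot\psi|^2$.

\begin{Thm}\label{thm:model}
If the model satisfies~\eqref{eqn:Y} and $\cP$ is strongly hyperbolic,
then it has the standard gauge freedom. That is, every gauge of the
type~\eqref{eqn:restricted} with $\Sol(N)$ strongly hyperbolic becomes a
strongly hyperbolic formulation after a suitable constraint addition. The
same holds for smooth strong hyperbolicity.
\end{Thm}
\begin{proof}
Let $\Pi=\ker W\cap\ker C_{\cH}$. If
$C_{\cH}^\dagger\theta+W^\dagger\psi=0$, applying $C_{\cH}V$ gives
$X\theta=0$, whence $\theta=0$ and $\psi=0$. So $\Pi$ is a smooth bundle
of rank $n-2r$. By~\eqref{eqn:HR}, $Mq\in\Pi$ implies $Vq\in\Pi$. The
solutions of
\begin{align}
g_q=g_p=0\,,\qquad D^2Mq=Vq\,,\qquad Mq(t)\in\Pi\,,\nonumber
\end{align}
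therefore form a smooth invariant bundle $\mathcal T$ of rank $2n-4r$.
They satisfy $Eu=0$, and the quantities~\eqref{eqn:restricted} vanish on
them, so $\mathcal T\subset\cS$.

Suppose $K\chi\in\mathcal T$, so that $MW^\dagger\psi\in\Pi$. Then
$Y\psi=0$, and $\psi=A^\dagger\theta'$ by~\eqref{eqn:Y}. Also
$0=C_{\cH}MW^\dagger A^\dagger\theta'=X\theta'$, so $\psi=0$. Now $g_p=0$
gives $\theta=0$. Counting ranks,
$\cS=K\Sol(N)\oplus\mathcal T$, which provides a smooth $\sigma$.
Lemma~\ref{lem:split} and Theorem~\ref{thm:main} show
that~\eqref{eqn:free} with~\eqref{eqn:L} is strongly hyperbolic.

Written out, this system adds $(\Theta,Z)$ to the gauge conditions, adds
$-b^2W^{\dagger i}\p_iZ$ to $\p_0p$, and sets
\begin{align}
\p_0\Theta=-\cH-A^i\p_iZ\,,\quad
\p_0Z=-\cM-a^2A^{\dagger i}\p_i\Theta\,.\nonumber
\end{align}
These constraint additions belong to the class allowed
in~\cite{HilRic13}.
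\end{proof}

\medskip
\noindent{\bf{\em IV.} Application to GR.}
Any four conditions that are affine in the first derivatives of the metric
can be written as
\begin{align}
F^\alpha\equiv N^{\alpha\mu\nu}{}_\rho(x,g)\,\Gamma^\rho_{\mu\nu}
-f^\alpha(x,g)=0\,.\label{eqn:F}
\end{align}
We abbreviate the first term to $N^{\mu\nu}\Gamma_{\mu\nu}$, with
$4\times4$ matrices $N^{\mu\nu}=N^{\nu\mu}$. We assume that the
coefficients are smooth, that $N^{00}$ is invertible, and that the slices
are spacelike. The class contains the five parameter family
of~\cite{HilRic13}, the modified harmonic gauges, and the puncture gauge
with integrated Gamma-driver.

\paragraph*{Linearization:} Use an orthonormal frame adapted to the
slicing and let $h=\delta g$. The gauge transformations are
$K\chi=2\xi_{(\mu}\chi_{\nu)}$. This is~\eqref{eqn:K} with
$u=(h_{00}/2,h_{0i},h_{ij})$, $A^\dagger\theta=-s_i\theta$ and
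$W^\dagger\psi=-2s_{(i}\psi_{j)}$. The kinetic matrix is the DeWitt
metric, so (i)--(iii) hold. The gauge symbol is
\begin{align}
(G(\xi)h)^\alpha=N^{\alpha\mu\nu}{}_\rho
\big(\xi_\mu h_\nu{}^\rho-\tfrac12\xi^\rho h_{\mu\nu}\big)\,,
\label{eqn:G}
\end{align}
and hence $N(\xi)=N^{\mu\nu}\xi_\mu\xi_\nu$. Every second order
$4\times4$ symbol with $N^{00}$ invertible is therefore the pure gauge
symbol of exactly one $G$.

The space $\cP$ has rank four. It is spanned by the spatial
transverse-traceless (TT) waves with $\omega=\pm1$, and is smoothly
strongly hyperbolic. Consequently $\ker E(\xi)$ is $\ran K(\xi)$, together
with the TT tensors when $\xi$ is null. We call the formulations of
section~II {\it metric formulations}.

\paragraph*{The nonlinear setting:} We take the slices to be three-tori,
and impose all hypotheses for $(x,g)$ in a compact neighborhood of the
initial data. Data $(g,\p_tg)$ are {\it admissible} if they satisfy the
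Einstein constraints and~\eqref{eqn:F}. We use the standard existence
theorem~\cite{Tay91,NagOrtReu04,SarTig12} for a quasilinear system
$T^{\mu\nu}(x,w,\p w)\p_\mu\p_\nu w=B(x,w,\p w)$ that is smoothly strongly
hyperbolic near the data. For $m$ large, data in $H^m\times H^{m-1}$
determine a unique local solution in the same class. It depends
continuously on the data, and is smooth if they are.

As our extension we use that of Kov\'acs and Reall~\cite{KovRea20}, now
applied to an arbitrary $F$:
\begin{align}
R^{\mu\nu}-\tfrac12Rg^{\mu\nu}+\hat g^{\beta(\mu}\nabla_\beta F^{\nu)}
-\tfrac12\hat g^{\mu\nu}\nabla_\beta F^\beta=0\,.\label{eqn:metric}
\end{align}
Here $\hat g^{\mu\nu}=v^2\gamma^{\mu\nu}-n^\mu n^\nu$, where $\gamma$ and
$n$ are the spatial metric and unit normal, and $v$ is a constant.

\begin{Thm}\label{thm:GR}
The gauge~\eqref{eqn:F} has a strongly hyperbolic metric formulation if
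and only if $\Sol(N)$ is strongly hyperbolic and~\eqref{eqn:NR} holds for
null $\xi$ and TT tensors $h$. In that case~\eqref{eqn:metric} with $v$
large is such a formulation.

Suppose that $\Sol(N)$ is smoothly strongly hyperbolic and that $\chi$
in~\eqref{eqn:NR} can be chosen linear in $h$ and smooth in $(x,g,s)$.
Then~\eqref{eqn:metric} is locally well-posed, and admissible data evolve
into vacuum metrics with $F=0$.
\end{Thm}
\begin{proof}
Condition~\eqref{eqn:NR} is automatic on $\ran K(\xi)$, so the criterion
is Theorem~\ref{thm:main}(c). The divergence of~\eqref{eqn:metric} is
\begin{align}
\hat g^{\beta\nu}\nabla_\beta\nabla_\nu F^\mu
+(\text{terms linear in }F,\nabla F)=0\,.\label{eqn:Fwave}
\end{align}
Thus $\Sol(Q)$ is smoothly strongly hyperbolic with eigenvalues $\pm v$,
and Theorem~\ref{thm:main}(d) applies for large $v$.

Under the further hypotheses the map~\eqref{eqn:sigma} is smooth. So
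$\cS$, and with it~\eqref{eqn:metric}, is smoothly strongly hyperbolic,
and the existence theorem applies. For admissible data $F=0$ initially,
and the normal projection of~\eqref{eqn:metric} gives $\p_tF=0$, as
in~\eqref{eqn:normal}. Then $F$ vanishes by~\eqref{eqn:Fwave}.
\end{proof}

\paragraph*{Isotropic gauges:} If $G$ is invariant under spatial
rotations, then $G(\xi)h=0$ for TT tensors, because $h$ has helicity
$\pm2$ about $s$ while $G(\xi)h$ contains only helicities $0$ and $\pm1$.
We may take $\chi=0$. For all isotropic gauges, then, hyperbolicity of the
pure gauge is the only requirement, even when gauge speeds equal the speed
of light.

\paragraph*{Modified harmonic gauges:} Now consider
$\tilde g^{\mu\nu}\Gamma^\alpha_{\mu\nu}=f^\alpha$, where $\tilde g$ is
any Lorentzian inverse metric for which the slices are spacelike. The pure
gauge subsystem consists of four decoupled wave equations. Kov\'acs and
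Reall showed that it suffices to have nested, disjoint null
cones~\cite{KovRea20}. Apart from the harmonic gauge itself, disjointness
is also necessary.

\begin{Thm}\label{thm:MH}
At a given point, this gauge has a strongly hyperbolic metric formulation
if and only if either $\tilde g^{\mu\nu}\propto g^{\mu\nu}$ or the two
metrics have no nonzero null covector in common.
\end{Thm}
\begin{proof}
By the symmetry $\xi\to-\xi$ it is enough to take $\xi=(1,s)$. Put
$\lambda(s)=\tilde g^{\mu\nu}\xi_\mu\xi_\nu$, so that $N(\xi)=\lambda I$.
If $\lambda$ has no zero, \eqref{eqn:NR} holds by compactness. If
$\tilde g\propto g$, then $G(\xi)h=0$ for TT tensors. This proves
sufficiency.

Conversely, the gradient $\nabla\lambda$ on the unit sphere is the part
of $2\tilde g^{j\mu}\xi_\mu$ orthogonal to $s$. By~\eqref{eqn:G}, the
spatial part of $G(\xi)h$ orthogonal to $s$ is $\frac12h\nabla\lambda$.
Choose $h=e_1\otimes e_1-e_2\otimes e_2$, with $e_1,e_2$ orthonormal and
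orthogonal to $s$. Then $|h\nabla\lambda|=|\nabla\lambda|$,
and~\eqref{eqn:NR} implies
\begin{align}
|\nabla\lambda|\le c\,|\lambda|\nonumber
\end{align}
on the whole sphere. By Gr\"onwall's inequality along great circles,
$\lambda$ vanishes either nowhere or everywhere. A quadratic form that
vanishes on the whole light cone is a multiple of $g^{\mu\nu}$.
\end{proof}

For example, on Minkowski space take
\begin{align}
\tilde g^{\mu\nu}=\operatorname{diag}(-1,1+\epsilon,1-\epsilon,1)\,,
\qquad0<\epsilon<1\,.\label{eqn:example}
\end{align}
Then $\lambda=\epsilon(s_1^2-s_2^2)$ changes sign. This gauge can be
arbitrarily close to the harmonic one, and its pure gauge subsystem is
symmetric hyperbolic, yet it has no strongly hyperbolic metric
formulation. Gravitational waves traveling where the cones cross drive the
coordinates resonantly. The gauge is of the type considered
in~\cite{HilRic13}, except that it violates~\eqref{eqn:restricted}. That
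restriction therefore cannot be dropped from Theorem~\ref{thm:model}, and
without it GR does not have the standard gauge freedom.

\paragraph*{Lovelock and Horndeski theories:} Their principal symbols
satisfy (i) with the $K$ of GR, acting trivially on the
scalar field~\cite{KovRea20,Rea21}. For the Einstein and Einstein-scalar
theories $\mathcal E$ is definite on $\cP$. Definiteness and (iii) are
open conditions, and the eigenvalues of $\cP$ remain close to $\pm1$ under
small changes of $E$. Now take any gauge whose pure gauge subsystem is
smoothly strongly hyperbolic and has no null characteristic covector. By
the Corollary, these theories have a smoothly strongly hyperbolic
formulation in that gauge at sufficiently weak coupling. This extends the
existence results of~\cite{KovRea20,Yao26} from two families of gauges to
all such gauges.

\paragraph*{Evolving the curvature:} Resonance can be avoided if the
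gravitational waves are controlled with one more derivative. This suggests
evolving the curvature, as was done for particular classes of gauges
in~\cite{Fri96,AndChoYor97,ReiTru11}. We construct such a system for every
gauge~\eqref{eqn:F}.

Regard $g_{\mu\nu}$, $\Gamma^\rho_{\mu\nu}=\Gamma^\rho_{\nu\mu}$ and
$R^\rho{}_{\sigma\mu\nu}$ as independent fields $w$, and define
\begin{align}
U_{\lambda\mu\nu}&=g_{\rho\nu}\Gamma^\rho_{\lambda\mu}
+g_{\mu\rho}\Gamma^\rho_{\lambda\nu}\,,\nonumber\\
S^\rho_{\sigma\mu\nu}&=R^\rho{}_{\sigma\mu\nu}
-\Gamma^\rho_{\mu\lambda}\Gamma^\lambda_{\nu\sigma}
+\Gamma^\rho_{\nu\lambda}\Gamma^\lambda_{\mu\sigma}\,.\nonumber
\end{align}
When $\Gamma$ and $R$ are the connection and curvature of $g$ we have,
suppressing the upper index,
\begin{align}
\p_\lambda g_{\mu\nu}=U_{\lambda\mu\nu}\,,\qquad
\p_\mu\Gamma_{\nu\sigma}-\p_\nu\Gamma_{\mu\sigma}=S_{\sigma\mu\nu}\,.
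\nonumber
\end{align}
Using the second identity twice gives
\begin{align}
\p_\alpha\p_\beta\Gamma_{\mu\nu}=\p_\mu\p_\nu\Gamma_{\alpha\beta}
+\p_\mu S_{\beta\alpha\nu}+\p_\alpha S_{\nu\beta\mu}\,.\nonumber
\end{align}
Contract this with $N^{\alpha\beta}$, and eliminate
$N^{\alpha\beta}\p_\mu\p_\nu\Gamma_{\alpha\beta}$ by means of
$\p_\mu\p_\nu F=0$. A vacuum metric with $F=0$ is then seen to satisfy
\begin{align}
g^{\alpha\beta}\p_\alpha\p_\beta g_{\mu\nu}
&=g^{\alpha\beta}\p_\alpha U_{\beta\mu\nu}\,,\nonumber\\
N^{\alpha\beta}\p_\alpha\p_\beta\Gamma_{\mu\nu}&=B_{(\mu\nu)}\,,
\label{eqn:curv}\\
g^{\alpha\beta}\p_\alpha\p_\beta R^\rho{}_{\sigma\mu\nu}
&=J^\rho{}_{\sigma\mu\nu}\,,\nonumber
\end{align}
where
\begin{align}
B_{\mu\nu}&=N^{\alpha\beta}\big(\p_\mu S_{\beta\alpha\nu}
+\p_\alpha S_{\nu\beta\mu}\big)+\p_\mu\p_\nu f\nonumber\\
&\quad-(\p_\mu\p_\nu N^{\alpha\beta})\Gamma_{\alpha\beta}
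-2(\p_\mu N^{\alpha\beta})\p_\nu\Gamma_{\alpha\beta}\,.\nonumber
\end{align}
In the derivatives of $f$ and $N^{\alpha\beta}$ we replace
$\p_\mu\p_\nu g_{\rho\sigma}$ by $\p_\mu U_{\nu\rho\sigma}$. The last line
of~\eqref{eqn:curv} is the Penrose wave equation~\cite{Pen60}, which
expresses $\nabla^\alpha\nabla_\alpha R^\rho{}_{\sigma\mu\nu}$ in vacuum
as a quadratic in the curvature. When it is expanded in coordinates, $J$
depends only on $g$, $\Gamma$, $\p\Gamma$, $R$ and $\p R$. Every right
hand side in~\eqref{eqn:curv} is thus a smooth function of $(x,w,\p w)$.

Admissible data determine $(w,\p_tw)$ at $t=0$. The required higher time
derivatives of $g$ are computed from~\eqref{eqn:metric}, whose leading
coefficient is invertible by Lemma~\ref{lem:blocks} whether or not it is
hyperbolic.

\begin{Thm}\label{thm:curv}
For every gauge~\eqref{eqn:F}, the system~\eqref{eqn:curv} is (smoothly)
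strongly hyperbolic if and only if the pure gauge subsystem is. In the
smooth case it is locally well-posed. For smooth admissible data its
solution consists of a vacuum metric with $F=0$, together with the
connection and curvature of that metric. This is the only smooth vacuum
metric with $F=0$ and the given data.
\end{Thm}
\begin{proof}
The principal symbol of~\eqref{eqn:curv} is block diagonal. It consists of
ten copies of $N(\xi)$ and of copies of $g^{\mu\nu}\xi_\mu\xi_\nu$. This
proves the first claim, and the existence theorem gives the second.

Given smooth admissible data, there is a smooth vacuum metric $g'$ near
$t=0$ with the same initial metric, lapse, shift and extrinsic
curvature~\cite{Bru52}. We look for a map $\phi$ such that $g=\phi^*g'$
satisfies~\eqref{eqn:F}. The Christoffel symbols of $g$ are
\begin{align}
\Gamma^\rho_{\mu\nu}=(\p\phi^{-1})^\rho{}_a\big(\p_\mu\p_\nu\phi^a
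+\Gamma'^a_{bc}(\phi)\,\p_\mu\phi^b\p_\nu\phi^c\big)\,,\nonumber
\end{align}
where $\p\phi^{-1}$ is the inverse of the Jacobian matrix. So $F=0$ is a
quasilinear system for $\phi$ with principal symbol $N(\xi)\,\p\phi^{-1}$.
It is smoothly strongly hyperbolic, being equivalent to $N$ by the change
of variable $\chi\to\p\phi\,\chi$.

Solve it with the Cauchy data of the identity map. For a short time $\phi$
is a local diffeomorphism, and $g$ is a smooth vacuum metric with $F=0$.
It has the prescribed initial metric, lapse, shift and extrinsic
curvature. The time derivatives of lapse and shift also agree with the
data, since $F=0$ fixes them.

This metric, with its connection and curvature, solves~\eqref{eqn:curv}
with the data $(w,\p_tw)$ described above. By uniqueness it is the
solution of~\eqref{eqn:curv} for a short time. The asserted identities
pass to the endpoint of any time interval on which they hold, and the
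argument can be restarted there. They therefore hold for as long as the
solution exists and the hypotheses apply. Any other smooth vacuum metric
with $F=0$ and these data also solves~\eqref{eqn:curv}, and so is the
same.
\end{proof}

In particular, \eqref{eqn:example} has a well-posed curvature formulation.
This does not contradict Theorem~\ref{thm:MH}. In~\eqref{eqn:curv} the
curvature lies in the same Sobolev space as the metric, so the norm is not
that of a metric formulation.

\medskip
\noindent{\bf{\em V.} Conclusion.}
For first order evolution gauges we have answered the question of
Friedrich and Rendall in two forms. With the metric and its first
derivatives as variables, the allowed gauges are the strongly hyperbolic
pure gauges that do not resonate with gravitational waves. With the
curvature included, every strongly hyperbolic pure gauge is allowed, and
the only characteristics are those of the gauge and the light cone. The
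first statement is a case of a criterion for general gauge theories, which
also turns the hypothesis of~\cite{HilRic13} into a theorem for their
model.

Our metric formulations may propagate constraint violations faster than
light, and the nonlinear results require a smooth symmetrizer for the pure
gauge subsystem. We have not treated elliptic gauges, gauges with
auxiliary fields, or boundaries.

\end{document}
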